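\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Golod--Shafarevich type theorems for potential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iyudu and Smoktunowicz proved that the minimal Hilbert series of a two-generated potential algebra with homogeneous potential of degree $n+1\geq4$ is $\frac{1}{1-2t+2t^n-t^{n+1}}$, and that every potential starting in degree $5$ or higher gives an infinite dimensional algebra. We derive both theorems, and the sharper non-homogeneous estimate of Iyudu and Shkarin, from one elementary observation: if a certain fixed set of words spans a truncated potential algebra, then it is a basis. The proof works over any field and uses no complexes, Gr\"obner bases or information on zero divisors. We also give a short proof that the minimal dimension of the completion of a potential algebra is $8$.
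\end{abstract}

\section{Introduction}\label{Int}

The contraction algebras of Donovan and Wemyss \cite{DW} lead to the question of how small an algebra given by a potential can be. The theorems of Golod--Shafarevich \cite{GS} and Vinberg \cite{V} do not give the sharp answer, since they ignore a syzygy satisfied by the derivatives of every potential. Iyudu and Smoktunowicz \cite{IS} obtained better estimates by taking this syzygy into account. Our aim is to give a simpler proof of their theorems.

We fix the following notation. Let $\K$ be any field, $T=\K\langle x,y\rangle$ the free algebra and $\m$ the ideal generated by $x$ and $y$. The length of a word $u$ is $|u|$. A {\it potential} is an element $F\in\m^3$ fixed by the linear map which moves the first letter of each word to its end. Its derivatives $f=\partial_xF$ and $g=\partial_yF$ are defined by $F=xf+yg$. Moving the first letters to the end gives the syzygy
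\begin{equation}\label{syz}
xf+yg=fx+gy.
\end{equation}
The {\it potential algebra} is $A_F=T/I_F$, where $I_F$ is the ideal generated by $f$ and $g$. Its {\it truncations} and, as in \cite{IS}, its {\it completion} are
$$
A_F^{(k)}=T/(I_F+\m^{k+1}),\qquad \bar A_F=T\Big/\bigcap_{k}(I_F+\m^{k+1}).
$$
Both $A_F$ and $\bar A_F$ map onto every $A_F^{(k)}$. For a fixed $n\geq3$ we write
$$
H_n(t)=\frac{1}{1-2t+2t^n-t^{n+1}}=\sum_{j\geq0}b_jt^j.
$$

In Section~\ref{Est} we prove the following estimate.

\begin{theorem}\label{nonhom}
Let $n\geq3$ and let $F\in\m^{n+1}$ be a potential, homogeneous or not. Then
$$
\dim A_F^{(k)}\geq b_0+\dots+b_k\quad\text{for all $k\geq0$}.
$$
In particular, $A_F$ and $\bar A_F$ are infinite dimensional.
\end{theorem}

Infinite dimensionality of $A_F$ for $n\geq4$ is \cite[Theorem~1.1]{IS}. The case $n=3$ was left there as a question. It was settled by Iyudu and Shkarin \cite{ISh1,ISh2}, who proved the above inequality and its analogue for any number of generators.

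In Section~\ref{Hom} the same argument, read in a single degree, gives the main theorem of \cite{IS} on Hilbert series (Theorem~1.2 there) and its consequence for growth.

\begin{theorem}\label{hom}
Let $n\geq3$. For every homogeneous potential $F$ of degree $n+1$, the Hilbert series of $A_F$ is coefficient-wise at least $H_n$, and equality holds for some $F$. Thus $H_n$ is the minimal Hilbert series of these algebras, and all of them are infinite dimensional.
\end{theorem}

\begin{corollary}\label{growth}
The growth of $A_F$ is at least cubic for every potential $F\in\m^4$, and exponential for every potential $F\in\m^5$. Cubic growth occurs for a homogeneous potential of degree $4$.
\end{corollary}

We also show in Section~\ref{Hom}, without classifying them, that homogeneous potentials of degree $3$ give infinite dimensional algebras. In Section~\ref{Dim} we deduce \cite[Theorem~1.4]{IS}, which answered a question of Wemyss.

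\begin{theorem}\label{eight}
For every potential $F$, the dimensions of $A_F$ and $\bar A_F$ are at least $8$. There is a potential with $\dim\bar A_F=8$.
\end{theorem}

Let us compare our argument with the earlier ones. In \cite{IS}, Theorem~\ref{hom} is proved by computing a Gr\"obner basis for one potential, showing that its potential complex is exact, and carrying exactness over to generic potentials by induction on the degree. The non-homogeneous case has a separate proof. In \cite{ISh2} one first shows that multiplication by a generator is injective for a generic potential. This uses the homogeneous theorem, a description of all syzygies and a degree-by-degree lifting. Injectivity then provides the monomial basis needed for a Golod--Shafarevich count.

Our observation is that the count needs only a {\it spanning} set of words, which can be fixed in advance, and that the count itself proves these words independent. Spanning is evident for one potential, and it is expressed by the non-vanishing of a determinant. So nothing has to be proved about injectivity, exactness or further syzygies.

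The other ingredients are borrowed. The potential $W$ below and its normal words are those of \cite{IS}, where the example is traced to Bocklandt \cite{Bo}. The elimination of $gy$ by means of \eqref{syz} comes from \cite{IS}, and the spanning set of the ideal in Lemma~\ref{key} has the same shape as in \cite[Section~4]{ISh2}. Semicontinuity of rank is used in both papers. Recently Bi \cite[Theorem~3.1]{Bi} obtained a growth bound for a class of weighted potentials by counting normal words in a formal deformation of one potential and then specializing the matrix of relations. Lemma~\ref{line} follows a similar plan, but needs no formal deformation.

\section{Estimates for the truncated algebras}\label{Est}

In this section we prove Theorem~\ref{nonhom}. Fix $n\geq3$ and put
$$
p=x^{n-2}y^2,\qquad q=x^{n-1}y.
$$
Call a word {\it normal} if it contains neither $p$ nor $q$ as a subword. Let $N$ be the set of normal words, and $N'$ the set of those which do not begin with $y$, including the empty word. Since $p$ and $q$ begin with $x$, the set $N$ is the disjoint union of $N'$ and $yN$.

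\begin{lemma}\label{words}
Every non-normal word can be written in exactly one way as $upv$ with $v\in N$ or as $uqv$ with $v\in N'$, where $u$ is an arbitrary word. The number of normal words of length $j$ is $b_j$.
\end{lemma}

\begin{proof}
A non-normal word has exactly one non-normal suffix all of whose proper suffixes are normal. This suffix is $pv$ or $qv$ with $v\in N$. Conversely, let $v\in N$. A second occurrence of $p$ or $q$ in $pv$ or $qv$ would have to start inside the initial power of $x$, after the first letter, where at most $n-2$ letters $x$ remain. This happens only for $qv=x\cdot x^{n-2}yv$ with $v$ beginning with $y$. The first claim follows.

If $H(t)$ counts $N$ by length, then $(1-t)H(t)$ counts $N'$. Counting all words, we get
$$
\frac1{1-2t}=H+\frac{t^n\bigl(H+(1-t)H\bigr)}{1-2t},
$$
that is, $H=H_n$.
\end{proof}

The next lemma is the main step. It assumes nothing about the leading words of the relations.

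\begin{lemma}\label{key}
Let $F\in\m^{n+1}$ be a potential. If the normal words span $A_F^{(k)}$, then those of length at most $k$ form a basis of $A_F^{(k)}$.
\end{lemma}

\begin{proof}
We work in $R=T/\m^{k+1}$ and denote by $I$ the image of $I_F$. Let $L\subseteq I$ be the left ideal spanned by the elements
\begin{equation}\label{span}
ufv\quad(v\in N),\qquad ugv\quad(v\in N'),
\end{equation}
where $u$ runs over all words. We show that $L=I$.

By assumption $R=\spn N+I$. Since $f,g\in\m$, it follows that
$$
fR\subseteq L+\m I,\qquad gR\subseteq\spn(gN)+\m I.
$$
Now $gN'\subseteq L$, while for a word $yv$ the syzygy \eqref{syz} gives
$$
gyv=xfv+ygv-fxv\in\m I+fR.
$$
So $gR\subseteq L+\m I$ as well. As $I=fR+gR+\m I$, we obtain $I=L+\m I$. Substituting this equality into itself repeatedly gives $I=L+\m^{k+1}I=L$.

Since $f,g\in\m^n$, the elements \eqref{span} vanish in $R$ unless $|u|+n+|v|\leq k$. By Lemma~\ref{words}, the remaining ones are indexed by the non-normal words of length at most $k$. Hence $\dim I$ is at most the number of such words, and $\dim R/I$ is at least the number of normal words of length at most $k$. These words span $R/I$, so they form a basis.
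\end{proof}

\begin{example}\label{ex}
Let $W$ be the sum of the $n+1$ cyclic shifts of $x^{n-1}y^2$. Then the normal words form a basis of $A_W$, and the Hilbert series of $A_W$ is $H_n$.
\end{example}

\begin{proof}
The relations are
$$
\partial_xW=p+x^{n-3}y^2x+\dots+y^2x^{n-2},\qquad \partial_yW=q+yx^{n-1}.
$$
They express every non-normal word through lexicographically smaller words of the same length, where $x>y$. So the normal words span $A_W$. By Lemma~\ref{key} they are linearly independent.
\end{proof}

It remains to pass from $W$ to an arbitrary potential. Fix $k$. For a potential $F\in\m^{n+1}$ let $M(F)$ be the matrix whose columns are indexed by the words of length at most $k$, and whose rows are the coefficient vectors modulo $\m^{k+1}$ of
$$
u(\partial_xF)v,\quad u(\partial_yF)v\qquad(\text{$u,v$ words},\ |u|+n+|v|\leq k).
$$
It depends linearly on $F$, and its rows span the image of $I_F$ in $T/\m^{k+1}$. Therefore
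\begin{equation}\label{rank}
\dim A_F^{(k)}=2^{k+1}-1-\rk M(F).
\end{equation}
Moreover, the normal words span $A_F^{(k)}$ if and only if the row space projects onto the non-normal coordinates, that is, if and only if the non-normal columns of $M(F)$ are linearly independent.

\begin{lemma}\label{line}
Let $F\in\m^{n+1}$ be a potential, and consider the potential $G=(1-s)W+sF$ over the field $\K(s)$ of rational functions. Then
\begin{itemize}
\item[\rm(a)] columns which are linearly independent in $M(W)$ or in $M(F)$ are linearly independent in $M(G)$;
\item[\rm(b)] the normal words of length at most $k$ form a basis of $A_G^{(k)}$ over $\K(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
A minor of $M(G)$ is a polynomial in $s$ whose values at $0$ and $1$ are the corresponding minors of $M(W)$ and $M(F)$. This proves (a). By Example~\ref{ex} the non-normal columns are independent in $M(W)$, hence in $M(G)$. So the normal words span $A_G^{(k)}$, and Lemma~\ref{key} over $\K(s)$ gives (b).
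\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonhom}]
By Lemma~\ref{line}(a), $\rk M(F)\leq\rk M(G)$. By \eqref{rank} and Lemma~\ref{line}(b),
$$
\dim A_F^{(k)}\geq\dim_{\K(s)}A_G^{(k)}=b_0+\dots+b_k.
$$
The right-hand side is unbounded, since all powers of $x$ are normal.
\end{proof}

\section{Homogeneous potentials and growth}\label{Hom}

We keep the notation of the previous section and write $A_k$ for the component of degree $k$ of a graded algebra $A$.

\begin{proof}[Proof of Theorem~\ref{hom}]
If $F$ is homogeneous of degree $n+1$, then so is $G$. Each row of $M(F)$ is then supported on words of a single length. Hence $\dim(A_F)_k$ is $2^k$ minus the rank of the columns indexed by the words of length $k$, and likewise for $G$. Lemma~\ref{line} gives
$$
\dim(A_F)_k\geq\dim_{\K(s)}(A_G)_k=b_k\geq1.
$$
By Example~\ref{ex}, the Hilbert series for $F=W$ is exactly $H_n$.
\end{proof}

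\begin{proof}[Proof of Corollary~\ref{growth}]
Let $F\in\m^{n+1}$. The span of the words of length at most $k$ in $A_F$ maps onto $A_F^{(k)}$. By Theorem~\ref{nonhom}, its dimension is at least the number of normal words of length at most $k$.

For $n=3$, the words $y^a(xy)^bx^c$ are normal, so this number is at least $(\lfloor k/4\rfloor+1)^3$. For $n=4$, all products of $xy$ and $x^2y$ are normal, because they contain neither $y^2$ nor $x^3$, so it is at least $2^{\lfloor k/3\rfloor}$. Finally, for $n=3$ the algebra $A_W$ has Hilbert series $H_3=(1-t)^{-2}(1-t^2)^{-1}$, and its growth is cubic.
\end{proof}

For potentials of degree $3$ we use the standard basis of a Clifford algebra \cite[\S9, no.~3]{Bou}: if $S$ is a commutative ring and $a,b,c\in S$, then the $S$-algebra with generators $x,y$ and relations $x^2=a$, $y^2=b$, $xy+yx=c$ is a free $S$-module with basis $1,x,y,xy$.

\begin{proposition}\label{cubic}
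If $F$ is a homogeneous potential of degree $3$, possibly zero, then $\dim(A_F)_j\geq2$ for all $j\geq1$. In particular, $A_F$ is infinite dimensional.
\end{proposition}

\begin{proof}
The potential is a linear combination of $x^3$, $y^3$, $x^2y+xyx+yx^2$ and $xy^2+yxy+y^2x$. So $f$ and $g$ lie in the three-dimensional space spanned by $x^2$, $y^2$ and $xy+yx$. Choose a non-zero linear functional on this space vanishing on $f$ and $g$, and let $\alpha,\beta,\gamma$ be its values on these three elements. Let $C$ be the Clifford algebra over $\K[z]$ with relations
$$
x^2=\alpha z,\qquad y^2=\beta z,\qquad xy+yx=\gamma z,
$$
graded by $\deg x=\deg y=1$ and $\deg z=2$. Then $f=g=0$ in $C$. Since $\alpha,\beta,\gamma$ are not all zero, $x$ and $y$ generate $C$ over $\K$. Thus $C$ is a graded quotient of $A_F$, and its Hilbert series is $(1+t)^2/(1-t^2)=1+2t+2t^2+\cdots$.
\end{proof}

\section{The minimal dimension of the completion is 8}\label{Dim}

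In this section we prove Theorem~\ref{eight}. The lower bound is already visible in the fourth truncation.

\begin{lemma}\label{low}
For every potential $F$ we have $\dim A_F^{(4)}\geq8$.
\end{lemma}

\begin{proof}
The algebra $T/\m^5$ has dimension $31$. The image of $I_F$ in it is spanned by the elements $ufv$ and $ugv$ with $|u|+|v|\leq2$. Two of them have $|u|+|v|=0$. Eight have $|u|+|v|=1$, and one of these is redundant by \eqref{syz}. Those with $|u|+|v|=2$ depend only on the cubic part $F_3$ of $F$, and span the component of degree $4$ of $I_{F_3}$. By Proposition~\ref{cubic}, this component has dimension at most $16-2=14$. Hence $\dim A_F^{(4)}\geq31-(2+7+14)=8$.
\end{proof}

An example with completion of dimension $8$ was found by Wemyss, see \cite{IS}. We use a potential which appears, up to scaling, in Iyudu's classification \cite{I}, and check it in every characteristic.

\begin{example}\label{ex8}
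If $F=x^3+y^3+xyxy+yxyx$, then $\dim\bar A_F=8$.
\end{example}

\begin{proof}
The relations are $x^2=-yxy$ and $y^2=-xyx$. They give
$$
x^2y=-yxy^2=y(x^2y)x,\qquad yx^2=-y^2xy=x(yx^2)y.
$$
Iterating, we find $x^2y=yx^2=0$ in every $A_F^{(k)}$. By symmetry, $y^2x=xy^2=0$ there. Also $x^3=-xyxy=y^3$, and so $x^4=xy^3=0$. Thus the span of
$$
1,\ x,\ y,\ x^2,\ xy,\ yx,\ y^2,\ x^3
$$
is closed under right multiplication by $x$ and $y$, and $\dim A_F^{(k)}\leq8$ for all $k$. The descending chain of ideals $I_F+\m^{k+1}$ therefore stabilizes, and $\dim\bar A_F\leq8$. Equality follows from Lemma~\ref{low}.
\end{proof}

Since $A_F$ and $\bar A_F$ map onto $A_F^{(4)}$, Lemma~\ref{low} and Example~\ref{ex8} prove Theorem~\ref{eight}.

\end{document}
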